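\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\U{{\mathcal U}}
\def\SVir{{\rm SVir}}
\def\e{\varepsilon}
\def\phi{\varphi}

\title{Superconformal Nets above the Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We continue the classification of superconformal nets, obtained by Carpi, Kawahigashi and Longo for central charge $c<3/2$, on an interval of the continuous series: every superconformal net with $3/2<c\le1.53$ is the super-Virasoro net. No rationality, finite index or spectrum condition is assumed. On the larger interval $3/2<c<17/10$ we show that there are no fields of weight at most $2$ besides the two stress-energy tensors, and here the bound $17/10$ is sharp. The proof combines reflection positivity on the torus, in two spin structures, with the integrality of multiplicities.
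\end{abstract}
{\small\tableofcontents}

\section{Introduction}

Unitarity is a strong constraint in chiral Conformal Field Theory. Below a critical central charge it leaves only a discrete series of representations of the symmetry algebra, and one may hope to list all models. For the Virasoro algebra the critical value is $1$, and the list is in \cite{KL}.

In the presence of supersymmetry the critical value is $3/2$. Carpi, Kawahigashi and Longo \cite{CKL} constructed the super-Virasoro nets $\SVir_c$ and classified their irreducible Fermi extensions, the superconformal nets, for $c<3/2$. They found the nets $\SVir_c$, a series of extensions of index $2$, and six exceptional nets. This list was carried over to vertex operator superalgebras in \cite{CGGH}, and the $N=2$ discrete series was treated in \cite{CHKLX}.

These results depend on having finitely many sectors. At the critical value there are infinitely many, but the Virasoro net is still the fixed point net of a rational model under a compact group. This underlies the work at $c=1$ \cite{Car,Xu,CGG,GR,EL}. Likewise the super-Virasoro algebra with $c=3/2$ is the $SO(3)$-invariant part of three free fermions, see \cite{CMOY}, so it has many extensions.

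Above the critical value no such structure is available, and unitarity allows every lowest weight. A ``desert'' of models just above $c=1$ has been conjectured, and explored by the numerical bootstrap \cite{BLLT,KPV,Na}. We know of no classification of superconformal nets on an interval above $3/2$.

Here we give one. Our main result, Theorem \ref{main}, is that
\[
\A=\SVir_c\quad\text{for every superconformal net $\A$ with}\quad 3/2<c\le1.53 .
\]
Together with \cite{CKL}, this lists all superconformal nets with $c\le 1.53$ and $c\neq3/2$. We do not treat the value $3/2$ itself. The statement is false at $c=17/10$, because of $\SVir_{7/10}\hat\otimes\SVir_1$. We expect it to hold for all $3/2<c<17/10$, but we have not proved this.

On that whole interval we do prove that $\A$ and $\SVir_c$ have the same fields of weight at most $2$. The argument is variational. It follows the method of Meyer--Neutsch and Miyamoto for Virasoro vectors \cite{MN,Mi}, with a quartic form in weight $3/2$ in addition to their cubic form in weight $2$.

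We then turn to the vacuum character. For a general net there is no $S$-matrix, but reflection positivity still makes the modular transform of the character a positive integral of Neveu-Schwarz characters. Positivity of this kind for partition functions is studied by Buisine, Casini and Martinek \cite{BCM}. We give a proof by modular theory, and show also that the transform of the supercharacter is a positive integral of Ramond characters. Here supersymmetry is essential, since only lowest weights $h\ge c/24$ can occur.

We finally evaluate the two resulting summation formulae on explicit test functions, as in \cite{CE} and in the modular bootstrap \cite{FK}; for the role of integrality there see \cite{KP}. The outcome is that the first new lowest weight would have multiplicity strictly between $0$ and $1$.

\section{Superconformal nets and their characters}

This section fixes notation and collects the known results that we use.

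\subsection{Superconformal nets}

We use the axioms for Fermi conformal nets in \cite[Sect.\ 2]{CKL}. A \emph{superconformal net} with central charge $c$ is a Fermi conformal net $\A$ that is an irreducible extension of $\SVir_c$, with the same Virasoro subnet.

Let $\H$ be its Hilbert space, $\Omega$ the vacuum, $\Gamma=e^{2\pi iL_0}$ the grading, and $V=\bigoplus_hV_h$ the space of finite energy vectors. Then $V$ carries a unitary representation of the Neveu-Schwarz algebra,
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\tfrac c{12}(m^3-m)\delta_{m+n,0},\qquad
[L_m,G_r]=(\tfrac m2-r)G_{m+r},\\
G_rG_s+G_sG_r=2L_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0},
\end{gather*}
with $r,s\in\mathbb Z+\frac12$. The smeared fields $T(f)$, $G(f)$ satisfy linear energy bounds. For real $f$ supported in $I$ they are selfadjoint and affiliated with $\A(I)$. See \cite[Sect.\ 6]{CKL} and \cite[Sect.\ 2]{CHL}. The Ramond algebra has the same relations with $r,s\in\mathbb Z$. We put
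\[
\omega=L_{-2}\Omega,\qquad\tau=G_{-3/2}\Omega,\qquad L=L_0-c/24 .
\]

\begin{lemma}\label{vosa}
The operator $e^{-\beta L_0}$ is trace class for all $\beta>0$. The space $V$ is a unitary vertex operator superalgebra, in which the modes of $\omega$ and $\tau$ are the $L_n$ and the $G_r$.
\end{lemma}
\begin{proof}
Henriques and Tener proved that every local conformal net satisfies the trace class condition \cite[Thm.\ B]{HT2}. They also proved that its finite energy vectors form a strongly local unitary vertex operator algebra whose net is the given one \cite{HT1}, \cite[Thm.\ 5.11]{HT3}. Let $\F$ be the net of a real free fermion $\psi$, acting on $\K$. We apply these results to the Bose subnet $\B$ of $\A\hat\otimes\F$, which acts on $(\H_+\otimes\K_+)\oplus(\H_-\otimes\K_-)$. The first assertion follows.

Let $Y_\B$ denote the vertex operators of $\B$. The Bose subnet of $\F$ corresponds to a Virasoro subalgebra of central charge $1/2$ \cite[Thm.\ 7.1]{CKLW}, and $\K_\pm$ give its simple modules of weights $0$ and $1/2$. The intertwining operators among these modules are multiples of the vertex operators of the free fermion. So we have the standard factorization, cf.\ \cite{DMZ},
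\[
Y_\B(a\otimes b,z)=Y(a,z)\hat\otimes Y_\F(b,z).
\]
The axioms for $Y$, including unitarity, follow on dividing matrix coefficients of $Y_\B$ by nonzero matrix coefficients of $Y_\F$. Finally, the product of the fields $G$ and $\psi$ is local with respect to $\B$ and creates $\tau\otimes\psi_{-1/2}\Omega$. By the uniqueness theorem for vertex algebras it is the vertex operator of that vector.
\end{proof}

\subsection{Unitary representations and characters}\label{chars}

By \cite{FQS1,FQS2}, the central charge and the lowest weights of a unitary positive energy representation of the Virasoro algebra with $0<c<1$ have the form
\begin{equation}\label{vir}
c=1-\frac6{m(m+1)},\qquad h=\frac{((m+1)p-mq)^2-1}{4m(m+1)},
\end{equation}
where $m\ge3$, $1\le p<m$, $1\le q\le m$. For the Neveu-Schwarz algebra with $0<c<3/2$ they have the form
\begin{equation}\label{ns}
c=\frac32-\frac{12}{m(m+2)},\qquad h=\frac{((m+2)p-mq)^2-4}{8m(m+2)},
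\end{equation}
where $m\ge3$, $1\le p<m$, $1\le q\le m+1$ and $p-q$ is even.

From now on the central charge of $\A$ is $c>3/2$. We set
\[
\delta=\frac{c-3/2}{12},\qquad \e=\sqrt\delta,\qquad x_k=\sqrt{k-\delta}\quad(k\ge1).
\]
Let $W(h)$ be the irreducible module with lowest weight $h$. It is unitary for $h\ge0$ in the Neveu-Schwarz case and for $h\ge c/24$ in the Ramond case. In the Ramond case we take the ungraded module in which $G_0$ acts on the lowest weight vector as $\sqrt{h-c/24}$. These are all Verma modules, except that the Neveu-Schwarz module $W(0)$ is the quotient of the Verma module of weight $0$ by that of weight $1/2$ \cite{IK,GK}. Put
\[
\chi_\pm(t)=e^{\pi t/8}\prod_{n\ge1}\frac{1\pm e^{-\pi t(2n-1)}}{1-e^{-2\pi tn}},\qquad
\chi_R(t)=\prod_{n\ge1}\frac{1+e^{-2\pi tn}}{1-e^{-2\pi tn}} .
\]
The trace of $e^{-2\pi tL}$ on the Verma module of weight $h$ is $e^{-\pi t(2h-\delta)}\chi_+(t)$ in the Neveu-Schwarz case and $e^{-2\pi t(h-c/24)}\chi_R(t)$ in the Ramond case. The transformation laws of the theta and eta functions give
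\begin{equation}\label{theta}
\chi_+(1/t)=t^{-1/2}\chi_+(t),\qquad\chi_R(1/t)=(2t)^{-1/2}\chi_-(t).
\end{equation}

Write $V=W(0)\oplus\bigoplus_{k\ge1}n_kW(k/2)$. The $n_k$ are nonnegative integers. If they all vanish, then $\Omega$ is cyclic for $\SVir_c$, and $\A=\SVir_c$ by Takesaki's theorem. For an even entire function $\phi$ with enough decay on $\mathbb R$, define
\[
S_\pm(\phi)=\phi(i\e)\mp\phi(x_1)+\sum_{k\ge1}(\pm1)^kn_k\,\phi(x_k).
\]
With $\Gamma_+=1$ and $\Gamma_-=\Gamma$ we then have
\begin{equation}\label{Z}
Z_\pm(\beta):=\Tr(\Gamma_\pm e^{-\beta L})=\chi_\pm(t)\,S_\pm(e^{-\pi tx^2}),\qquad\beta=2\pi t .
\end{equation}

\section{Fields of low weight}

In this section $3/2<c<17/10$. We write $Y(a,z)=\sum a_rz^{-r-h}=\sum a_{(n)}z^{-n-1}$ for $a\in V_h$. A quasi-primary vector $a$ is \emph{hermitian} if $a_r^*=a_{-r}$. The hermitian vectors are a real form of the space of quasi-primary vectors of a given weight.

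Let $\omega'$ be a hermitian Virasoro vector with central charge $c'$. Then $\|\omega'\|^2=(\omega,\omega')=c'/2$, and $\omega-\omega'$ is a Virasoro vector commuting with $\omega'$. So either $\omega'=\omega$, or by \eqref{vir}
\begin{equation}\label{coset}
c-c'\in\{1/2,\,7/10\}\cup[4/5,\infty).
\end{equation}

\begin{lemma}
$V_{1/2}=V_1=0$.
\end{lemma}
\begin{proof}
A nonzero hermitian vector in $V_1$ gives a Virasoro vector with $c'=1$ by the Sugawara construction, contrary to \eqref{coset}. The operator $G_{-1/2}$ maps $V_{1/2}$ isometrically into $V_1$.
\end{proof}

\subsection{Weight $3/2$}

Let $E$ be the Euclidean space of hermitian vectors in $V_{3/2}$. For $a,b\in E$ put $ab=a_{(0)}b$. By skew-symmetry $ab=ba$, and
\begin{equation}\label{anti}
a_rb_s+b_sa_r=(ab)_{r+s}+\tfrac12(r^2-\tfrac14)(a,b)\delta_{r+s,0}.
\end{equation}
Thus $ab$ is hermitian. For hermitian $w\in V_2$, skew-symmetry gives $a_{1/2}w=w_0a$, whence
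\begin{equation}\label{inv}
(w,ab)=(w_0a,b).
\end{equation}
As $a_{1/2}b=0$, equations \eqref{anti} and \eqref{inv} give $\|ab\|^2=((aa)_0b,b)=(aa,bb)$. By polarization the $4$-linear form $(ab,a'b')$ is totally symmetric.

Put $Q(a)=\|aa\|^2$. This is positive for $a\ne0$, since $(\omega,aa)=\frac32\|a\|^2$. A vector $e\neq0$ is critical for $Q(a)/\|a\|^4$ exactly when $(ee)_0e$ is a multiple of $e$. The multiple is positive, and we call $e$ \emph{normalized} if $(ee)_0e=3e$. For example, $\tau\tau=2\omega$, so $\tau$ is a normalized critical vector.

\begin{lemma}\label{crit}
Let $e$ be a normalized critical vector and $\omega_e=ee/2$. The modes $L^e_n$ of $\omega_e$ and the $e_r$ satisfy the Neveu-Schwarz relations, with central charge $c_e=\frac32\|e\|^2$. If $\dim E\ge2$, one of the following holds:
\begin{itemize}
\item[$(a)$] $\omega_e=\omega$, and $e$ is a nondegenerate local minimum of $Q$ on its sphere;
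\item[$(b)$] $c_e=7/10$, the eigenvalues of $L_0^e$ on $e^\perp\subset E$ lie in $\{0,1/10\}$, and $e$ is a nondegenerate local maximum.
\end{itemize}
\end{lemma}
\begin{proof}
We have $L^e_0e=\frac32e$ and $L^e_ne=0$ for $n>0$. Since $L^e_{-1}=e_{(0)}^2$, skew-symmetry gives
\[
L^e_{-1}e=2e_{(0)}\omega_e=-2L^e_{-1}e+3L_{-1}e .
\]
So $L^e_{-1}e=L_{-1}e$, and $[L^e_m,e_r]=(\frac m2-r)e_{m+r}$. The Virasoro relations follow from this, \eqref{anti} and the Jacobi identity.

Let $b\in e^\perp$ be nonzero with $L^e_0b=hb$. Then
\[
\frac{Q(e+sb)}{\|e+sb\|^4}=\frac{Q(e)}{\|e\|^4}\Big(1+(4h-2)\frac{\|b\|^2}{\|e\|^2}s^2+O(s^3)\Big).
\]
If $\omega_e=\omega$, then $h=3/2$ and $(a)$ holds.

Otherwise $c_e<6/5$ by \eqref{coset}, so $c_e\in\{7/10,1,81/70\}$ by \eqref{ns}. The value $1$ contradicts \eqref{coset}. Note that $b$ is a lowest weight vector both for the Neveu-Schwarz algebra of $e$ and for the Virasoro algebra of $\omega-\omega_e$. If $c_e=81/70$, then $c-c_e=1/2$, so $3/2-h\in\{0,1/16,1/2\}$. But then $280h+4$ is not the square of an integer, contrary to \eqref{ns} with $m=5$. Hence $c_e=7/10$, and \eqref{ns} gives $h\in\{0,1/10\}$.
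\end{proof}

\begin{proposition}\label{dimE}
$V_{3/2}=\mathbb C\tau$.
\end{proposition}
\begin{proof}
On a connected closed manifold, a Morse function with two local minima has a critical point of index $1$. The points $\pm\tau$ are two local minima of $Q$ on their sphere, so Lemma \ref{crit} excludes $\dim E\ge3$.

Suppose $\dim E=2$. Let $e$ be a normalized maximum. Take $b\perp e$ with $\|b\|^2=\|e\|^2=7/15$ and $L_0^eb=hb$, where $h\in\{0,1/10\}$. Then, for some real $y$ and $z$,
\[
Q(te+b)/Q(e)=t^4+4ht^2+4yt+z .
\]
We have $(\omega-\omega_e,bb)\ge\frac75\|b\|^2$ and $\|\omega-\omega_e\|^2<\frac12$. The Schwarz inequality gives
\[
z=\frac{Q(b)}{3\|e\|^2}\ge\frac23\Big(\frac75\Big)^2\frac7{15}>\frac7{15}\ge\frac{1+4h}3 .
\]
The vector $te+b$ is critical when
\[
(1-2h)t^3-3yt^2+(2h-z)t+y=0 .
\]
At $t=\pm1/\sqrt3$ this cubic equals $\pm(\frac{1+4h}3-z)/\sqrt3$, so it has three distinct real roots. Counting $\mathbb Re$, there are four critical lines, and two of them are minima.

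So there is a normalized $\tau'\ne\pm\tau$ with $\tau'\tau'=2\omega$. The nonzero vectors $e_\pm=(\tau\pm\tau')/2$ satisfy $e_+e_-=0$ and $e_+e_++e_-e_-=2\omega$. By total symmetry $(e_\mp e_\mp)_0e_\pm=0$. Thus both are normalized critical vectors, and $c_{e_+}+c_{e_-}=c$. Lemma \ref{crit} now gives $c=7/5$, a contradiction.
\end{proof}

\subsection{Weight $2$}

\begin{theorem}\label{low}
If $3/2<c<17/10$, then $n_1=n_2=n_3=n_4=0$. This fails for $c=17/10$.
\end{theorem}
\begin{proof}
It remains to prove $V_2=\mathbb C\omega$. Suppose not, and consider the cubic form $(u,u_0u)$ on the hermitian vectors of $V_2$ of norm $\|\omega\|$. It has a strict local minimum at $\omega$. As in \cite{MN,Mi}, a multiple of a maximizing vector satisfies $\omega'_0\omega'=2\omega'$, and so is a Virasoro vector $\omega'\neq\omega$. Replacing it by $\omega-\omega'$ if necessary, we may assume $c'\le c/2<6/7$. Hence $c'\in\{1/2,7/10,4/5\}$.

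By Proposition \ref{dimE}, $\tau$ is a lowest weight vector for $\omega'$, say of weight $h'$. By \eqref{inv},
\[
\tfrac{2c}3h'=(\omega',\tau\tau)=c',
\]
so $\frac{15}{17}c'<h'<c'$. But the largest weights in \eqref{vir} below $c'$ are $1/16$, $3/5$ and $2/3$ respectively, and each is less than $\frac{15}{17}c'$.

For the last assertion, the net $\SVir_{7/10}\hat\otimes\SVir_1$ is superconformal for the sum of the two supercurrents. It has $c=17/10$ and $\dim V_{3/2}=2$.
\end{proof}

\section{Positivity in the dual channel}

We now exchange the two periods of the torus. In this section $c>3/2$ is arbitrary.

\subsection{Correlation functions and reflection positivity}

Put $T(z)=\sum L_ne^{-inz}-c/24$ and $G(z)=\sum G_re^{-irz}$. The letter $A$ stands for either field, and $\Delta_A=2,3/2$ for its weight. For $\im z_1<\dots<\im z_m<\im z_1+\beta$, the traces
\[
\langle A_1(z_1)\cdots A_m(z_m)\rangle_\pm=\Tr\big(\Gamma_\pm A_1(z_1)\cdots A_m(z_m)e^{-\beta L}\big)
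\]
converge by Lemma \ref{vosa} and the energy bounds. They vanish when the number of $G$'s is odd.

Zhu's recursion \cite{Zhu,MTZ} uses only the commutation relations and the cyclicity of the trace. It expresses these traces through elliptic functions and derivatives of $Z_\pm$, and shows that they extend to graded symmetric meromorphic functions with the following properties. The field $T$ has periods $2\pi$ and $i\beta$, while
\[
G(z+2\pi)=-G(z),\qquad G(z+i\beta)=\mp G(z).
\]
Poles occur only where two points coincide on the torus, with principal parts
\begin{equation}\label{ope}
\begin{split}
T(z)A(z')&\sim\delta_{A,T}\frac{c/2}{(z-z')^4}-\frac{\Delta_AA(z')}{(z-z')^2}-\frac{\partial A(z')}{z-z'},\\
G(z)G(z')&\sim\frac{2ic/3}{(z-z')^3}-\frac{2iT(z')}{z-z'} .
\end{split}
\end{equation}

Let $I$ be the upper half circle, $M=\A(I)$, and $J,\Delta$ the modular objects of $(M,\Omega)$. By the Bisognano-Wichmann property and twisted duality \cite[Sect.\ 2.2]{CKL}, $J$ commutes with $L_0$, and there is a sign $\eta_0$ such that
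\begin{equation}\label{bw}
JT(f)J=T(\check f),\qquad JG(f)J=i\eta_0\Gamma G(\check f).
\end{equation}
Here $f$ is real and supported in $(0,\pi)$, and $\check f(u)=f(-u)$. Indeed, the two sides are selfadjoint, are affiliated with $M'$, and agree on $\Omega$.

Let $\Theta$ be the antilinear map on formal linear combinations of products of fields that reverses the order of the factors and sends $T(z)$ to $T(-\bar z)$ and $G(z)$ to $i\eta_0G(-\bar z)$.

\begin{lemma}\label{rp}
Let $u$ be a linear combination of products of fields, each product taken at distinct points of the rectangle $0<\re z<\pi$, $0<\im z<\beta$. Then $\langle\Theta(u)u\rangle_\pm\ge0$.
\end{lemma}
\begin{proof}
By \cite[Thm.\ 3.3]{BDL}, for $s>0$ there is a M\"obius transformation $g_s$ with $g_sI\subset I$ such that
\[
e^{-sL_0}\Delta^{1/4}x\Omega=\Delta^{1/4}U(g_s)x\Omega,\qquad x\in M .
\]
Since $\operatorname{Ad}U(g_s)$ is an endomorphism of $M$, the operator $e^{-sL_0}$ is completely positive in the sense of Appendix \ref{cp}. So is $\Gamma$.

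Take $x_{ai}\in M$, with $1\le a\le m$ and $1\le i\le n$. We apply Lemma \ref{trace} to $M\otimes M_n(\mathbb C)$, inserting the diagonal matrices $\operatorname{diag}(x_{a1},\dots,x_{an})$. For $s_0,\dots,s_m>0$ and $j=0,1$ this gives
\begin{equation}\label{bdd}
\sum_{i,k}\Tr\big(\Gamma^je^{-s_0L_0}\,x_{1i}Jx_{1k}J\,e^{-s_1L_0}\cdots x_{mi}Jx_{mk}J\,e^{-s_mL_0}\big)\ge0 .
\end{equation}

The inequality persists when each $x_{ai}$ is a multiple of $1$ or of a smeared field $X$ affiliated with $M$. To see this, replace $X$ by $\sin(\alpha X)/\alpha$ and let $\alpha\to0$. As $X^3e^{-sL_0}$ is bounded, the products with the adjacent exponentials converge in norm. Now use \eqref{bw} and shrink the test functions to points. No pole is met, because $f$ and $\check f$ have disjoint supports. By inserting factors $1$ we may place finitely many products on a common set of imaginary times.

It remains to sort out the signs. Consider the term $(i,k)$, and suppose that the $k$-th product contains $o$ fields $G$. Move the $o$ operators $\Gamma$ coming from \eqref{bw} to the left. This gives the sign $(-1)^{o(o-1)/2}$, and one more sign for each unreflected $G$ standing before a reflected one. Next use graded symmetry to put the reflected fields first, in reverse order. This gives exactly the same signs. So the term is the correlation function of $\Theta(u_k)u_i$ with $\Gamma^{j+o}$ inserted, where $u_i$ is the $i$-th product.

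As $j$ is arbitrary, the lemma follows for $u$ of definite parity. The two parities are orthogonal, and points with equal imaginary parts are reached by continuity.
\end{proof}

\subsection{The dual thermal functionals}

Let $\U_+$ and $\U_-$ be the enveloping $*$-algebras of the Neveu-Schwarz and Ramond algebras with central charge $c$.

\begin{proposition}\label{dual}
For each sign there are even linear functionals $\sigma_\beta$ on $\U_\pm$, $\beta>0$, such that $\sigma_\beta(1)=Z_\pm(4\pi^2/\beta)$ and
\begin{itemize}
\item[$(i)$] $\sigma_\beta(A_nu)=e^{\beta n}\sigma_\beta(uA_n)$ for every generator $A_n$ and every $u$;
\item[$(ii)$] $\partial_\beta\sigma_\beta(u)=-\sigma_\beta(uL)$;
\item[$(iii)$] $\sigma_\beta(u^*u)\ge0$.
\end{itemize}
\end{proposition}
\begin{proof}
Start with the correlation functions at $\beta$, and put
\[
\beta'=4\pi^2/\beta,\qquad w=2\pi iz/\beta,\qquad A'(w)=(\beta/2\pi i)^{\Delta_A}A(z).
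\]
The primed fields again satisfy \eqref{ope}. The periods in $w$ are $2\pi$ and $i\beta'$, and
\[
G'(w+2\pi)=\mp G'(w),\qquad G'(w+i\beta')=-G'(w).
\]
We define $\sigma_{\beta'}$ on a word in the generators as follows. Replace $L_n-\frac c{24}\delta_{n,0}$ and $G_n$ by the corresponding integrals $\frac1{2\pi}\int A'(w)e^{inw}dw$, and take the correlation function. The contours are horizontal segments of length $2\pi$. Their heights increase from left to right in the word and lie in an interval of length less than $\beta'$.

Exchanging two adjacent contours picks up the residue given by \eqref{ope}, which reproduces the commutation relations. So $\sigma_{\beta'}$ is defined on $\U_\pm$. Moving the first contour up by $\beta'$ gives $(i)$. For a field $G$, the sign from antiperiodicity cancels the sign from graded symmetry.

For $(ii)$, let $C$ be a correlation function with total weight $d$, whose points $z_a$ lie inside a period rectangle. Insert $T(z)$, and let $I_h$ and $I_v$ be its integrals rightwards along the lower side and upwards along the right side. From the trace, $\partial_\beta C=-I_h/2\pi$. The residue theorem for $zT(z)$ gives
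\[
2\pi I_v-i\beta I_h=-2\pi i\Big(d+\sum z_a\partial_{z_a}\Big)C .
\]
Hence $(d+\sum z_a\partial_{z_a}+\beta\partial_\beta)C=iI_v$. After multiplication by $(\beta/2\pi i)^d$, the left side is $-\beta'\partial_{\beta'}$ of the primed function at fixed $w_a$. The right side is $\beta'$ times the insertion of $\frac1{2\pi}\int T'(w)dw$. This proves $(ii)$.

For $(iii)$, note that $z\mapsto-\bar z$ corresponds to $w\mapsto\bar w$. So $\Theta$ sends $T'(w)$ to $T'(\bar w)$ and $G'(w)$ to $\eta G'(\bar w)$. The sign $\eta$ is the same for all $\beta$ and for both spin structures. Take the heights for $u$ in $(0,\beta'/2)$ and approximate the integrals by Riemann sums. Lemma \ref{rp} then gives positivity for the involution $L_n\mapsto L_{-n}$, $G_r\mapsto\eta G_{-r}$. In particular
\[
\eta\,\sigma_{\beta'}\big(2L_0+\tfrac c3(r^2-\tfrac14)\big)\ge0\quad\text{for all }r.
\]
Since $Z_+>0$, large $r$ forces $\eta=1$.
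\end{proof}

\begin{proposition}\label{gibbs}
There is a positive measure $m$ on $[h_0,\infty)$ such that
\begin{equation}\label{dec}
\sigma_\beta(1)=\int\Tr_{W(h)}(e^{-\beta L})\,dm(h),\qquad\beta>0 .
\end{equation}
Here $h_0=0$ for $\U_+$ and $h_0=c/24$ for $\U_-$.
\end{proposition}
\begin{proof}
In the two cases $L_0-h_0$ equals $\frac12(G_{1/2}^*G_{1/2}+G_{-1/2}^*G_{-1/2})$ and $G_0^*G_0$ respectively. Let $v\in\U_\pm$ be even and commute with $L_0$. By $(ii)$ and $(iii)$, the function $e^{\beta(h_0-c/24)}\sigma_\beta(v^*v)$ is completely monotone. Bernstein's theorem gives a positive measure $m_v$ on $[h_0,\infty)$ with
\[
\sigma_\beta(v^*v)=\int e^{-\beta(E-c/24)}dm_v(E).
\]

Take $v=1$ and divide by the infinite product in the Verma character. The inverse of this product is a power series in $e^{-\beta/2}$ with radius of convergence $1$. We obtain an expansion of $\sigma_\beta(1)$ in Verma characters with a signed measure on $[h_0,\infty)$. In the Neveu-Schwarz case, add to its mass at $1/2$ its mass at $0$. This gives \eqref{dec} with a signed measure $m$ such that $\int e^{-\beta h}d|m|<\infty$ for all $\beta>0$.

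An even family satisfying $(i)$ and $(ii)$ is determined by its value on $1$. Indeed, $(i)$ expresses the value on a monomial containing some $A_n$ with $n\ne0$ through shorter monomials. The remaining even monomials are the powers of $L_0$, to which $(ii)$ applies. Therefore
\[
\sigma_\beta(u)=\int\Tr_{W(h)}(ue^{-\beta L})\,dm(h)\quad\text{for even }u,
\]
the integral converging by the energy bounds. Let $W(h)_n$ be the subspace of energy $h+n$. By uniqueness of the Laplace transform, for a bounded Borel set $B$,
\begin{equation}\label{level}
0\le m_v(B)=\sum_{n\ge0}\int_{B-n}\Tr_{W(h)_n}(v^*v)\,dm(h).
\end{equation}
The sum is finite.

Put $N=L_{-1}L_1+\sum_{0<r<2}G_{-r}G_r$. The modes $L_1$ and $G_r$ occurring here generate all positive modes. So $N$ vanishes on $W(h)_0$ and is positive definite on $W(h)_n$ for $n>0$. By the energy bounds there is $R>0$ such that $N\le R$ on $W(h)_n$ whenever $h+n\in B$. Take $v=(1-N/R)^k$ in \eqref{level} and let $k\to\infty$. Dominated convergence gives $m(B)\ge0$.
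\end{proof}

\subsection{Two summation formulae}

Let $g(x)=e^{-15x^2}$. A \emph{test function} is a convolution $\phi=g*\mu$, where $\mu$ is an even real measure with compact support. We write $\hat\phi(\xi)=\int\phi(x)e^{-i\xi x}dx$.

\begin{proposition}\label{sum}
There are positive measures $m_+$ on $[0,\infty)$ and $m_-$ on $[c/24,\infty)$ such that, for every test function $\phi$,
\begin{align*}
S_+(\phi)&=\int\hat\phi\big(2\pi\sqrt{2h-\delta}\big)\,dm_+(h)-m_+(\{0\})\,\hat\phi(2\pi x_1),\\
S_-(\phi)&=\int\hat\phi\big(2\pi\sqrt{2h-c/12}\big)\,dm_-(h).
\end{align*}
In particular, if $\hat\phi\ge0$ on $\mathbb R$, then $S_-(\phi)\ge0$. If in addition $\hat\phi(iy)\ge\hat\phi(2\pi x_1)$ for $0\le y\le2\pi\e$, then $S_+(\phi)\ge0$.
\end{proposition}
\begin{proof}
For $\phi=e^{-\pi tx^2}$ we have $\hat\phi(2\pi y)=t^{-1/2}e^{-\pi y^2/t}$. In this case the formulae follow from \eqref{theta}, \eqref{Z} and \eqref{dec} at $\beta=2\pi/t$, a factor $2^{-1/2}$ being absorbed in $m_-$. Differentiating in $t$, we obtain them for all even derivatives of $g$.

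Now expand $g*\mu=\sum_n\mu_{2n}g^{(2n)}/(2n)!$, where the $\mu_{2n}$ are the moments of $\mu$. By Cauchy's estimates the absolute values of the terms have sum $O(e^{-14x^2})$ on $\mathbb R$. For the Fourier transforms the sum is $O(e^{R|\xi|}|\hat g(\xi)|)$ for some $R$. So both sides may be summed term by term.
\end{proof}

\section{Classification of superconformal nets with $3/2<c\le1.53$}

\subsection{Outline of the argument}

We now assume $3/2<c\le1.53$, that is, $0<\e\le1/20$. Suppose that $\A\ne\SVir_c$, and let $k_0$ be the least $k$ with $n_k\ge1$. By Theorem \ref{low}, $k_0\ge5$. Put
\[
X=x_{k_0}>2.235,\qquad s=(-1)^{k_0}.
\]
We shall find test functions $\phi_\pm$ and a number $\theta>0$ such that
\begin{gather}
S_+(\phi_+)\ge0,\qquad S_-(\phi_-)\ge0,\label{c1}\\
\phi_+(x)+\theta|\phi_-(x)|\le0\quad\text{for }x\ge X,\label{c2}\\
D_++\theta D_-<0,\label{c3}
\end{gather}
where
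\[
D_+=\phi_+(i\e)-\phi_+(x_1)+\phi_+(X),\qquad D_-=\phi_-(i\e)+\phi_-(x_1)+s\phi_-(X).
\]
This is a contradiction. Indeed, \eqref{c2} and $n_{k_0}\ge1$ give
\[
S_+(\phi_+)+\theta S_-(\phi_-)\le D_++\theta D_- .
\]

\subsection{The test functions}

Let $\kappa=\int g=\sqrt{\pi/15}$, and define
\begin{align*}
p_\pm(x)&=g(x)\pm\tfrac{12}{17}\big(g(x-1)+g(x+1)\big)+\tfrac4{17}\big(g(x-2)+g(x+2)\big),\\
r(x)&=\kappa^{-1}\int g(x-y)\,(X-|y|)_+\,dy,\\
\phi_+(x)&=2p_+(x)-p_+(x-X)-p_+(x+X)+\lambda r(x),\\
\phi_-(x)&=2p_-(x)-s\,p_-(x-X)-s\,p_-(x+X).
\end{align*}
The constants $\theta$ and $\lambda$ are given in Table \ref{tab}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|r|r|r|r|}\hline
$k_0$&$\theta$&$\lambda$&$\sin^2(\pi x_1X)$&$p_+(Y)$&$-sp_-(Y)$&$D_+$&$D_-$\\\hline
5&0.6&0.392&0.457&0.307&$-0.304$&0.352&$-0.625$\\
6&0.9&0.589&0.976&0.037&0.032&0.258&$-0.297$\\
7&0.9&0.534&1&0.038&0.037&0.208&$-0.292$\\
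8&0.9&0.485&1&0.152&$-0.151$&0.276&$-0.480$\\
9&0.9&0.139&0.001&0.236&0.236&0.037&$-0.093$\\
10&0.9&0.416&1&0.159&$-0.157$&0.219&$-0.486$\\
$\ge11$&0.9&0.390&1&0.053&0.053&0.088&$-0.276$\\\hline
\end{tabular}
\caption{Parameters, and upper bounds valid for $0<\delta\le1/400$. Here $Y=X-x_1$.}\label{tab}
\end{table}

The three middle columns of bounds are direct evaluations. As $\delta$ increases from $0$ to $1/400$, the number $x_1X=\sqrt{(1-\delta)(k_0-\delta)}$ decreases, and $Y=\sqrt{k_0-\delta}-\sqrt{1-\delta}$ increases. Moreover
\[
p_\pm(Y)=\pm\tfrac{12}{17}g(Y-1)+\tfrac4{17}g(Y-2)
\]
up to an error below $10^{-9}$. So it suffices to bound each term at the two ends of the range of $\delta$. For $k_0\ge11$ one uses only $Y\ge\sqrt{11}-1$. The last two columns are derived in Lemma \ref{val}.

\begin{lemma}
Condition \eqref{c1} holds.
\end{lemma}
\begin{proof}
With $P(\xi)=(3+4\cos\xi)^2/17$ we have
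\begin{align*}
\hat\phi_+(\xi)&=2(1-\cos\xi X)\big(\kappa P(\xi)+\lambda\xi^{-2}\big)e^{-\xi^2/60},\\
\hat\phi_-(\xi)&=2(1-s\cos\xi X)\,\kappa P(\xi+\pi)\,e^{-\xi^2/60}.
\end{align*}
Both are nonnegative on $\mathbb R$. For $0\le y\le\pi/10$ we have $\kappa y^2P(iy)\le0.138$, and so
\[
\hat\phi_+(iy)=\frac{2(\cosh yX-1)}{y^2}\big(\lambda-\kappa y^2P(iy)\big)e^{y^2/60}\ge X^2(\lambda-0.138).
\]
Since $x_1^2\ge0.9975$, $P\le49/17$ on $\mathbb R$ and $\lambda<0.6$, we also have
\[
\hat\phi_+(2\pi x_1)\le2.77\sin^2(\pi x_1X).
\]
In each row of the table $(k_0-\frac1{400})(\lambda-0.138)\ge2.77\sin^2(\pi x_1X)$. Proposition \ref{sum} now applies.
\end{proof}

\begin{lemma}
Condition \eqref{c2} holds.
\end{lemma}
\begin{proof}
For $x\ge X$ we have $p_+(x-X)\ge g(x-X)$, and
\begin{gather}
p_+(x)\le0.236\,g(x-2)\le0.236\,g(X-2)\,g(x-X),\notag\\
r(x)\le\kappa^{-1}\int_0^\infty y\,g(x-X+y)\,dy\le\frac{g(x-X)}{30\kappa}.\label{rX}
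\end{gather}
Since $|p_-|\le p_+$ and $1/(30\kappa)<0.0729$, it follows that
\[
\phi_+(x)+\theta|\phi_-(x)|\le\big(0.472(1+\theta)g(X-2)+0.073\lambda-(1-\theta)\big)\,g(x-X).
\]
For $k_0=5$ we have $g(X-2)\le0.436$, and the bracket is at most $0.358-0.4$. For $k_0\ge6$ we have $g(X-2)\le0.049$, and it is at most $0.087-0.1$.
\end{proof}

\begin{lemma}\label{val}
The last two columns of Table \ref{tab} bound $D_\pm$ from above. In particular, condition \eqref{c3} holds.
\end{lemma}
\begin{proof}
We omit the terms $p_\pm(X+x_1)$ and $p_\pm(2X)$, which are smaller than $10^{-9}$ in absolute value. Then
\begin{align*}
D_+&=B_++E_++p_+(Y)+\lambda\big(r(i\e)-r(x_1)+r(X)\big),\\
D_-&=B_-+sE_--s\,p_-(Y),
\end{align*}
where
\[
B_\pm=2p_\pm(i\e)\mp2p_\pm(x_1)-p_\pm(0),\qquad E_\pm=2p_\pm(X)-2\re p_\pm(X+i\e).
\]
We estimate these terms in turn. Put $\gamma=g(i\e)$, so that $1\le\gamma\le e^{3/80}<1.03822$.

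First, $1-x_1<0.0013$, whence $\pm p_\pm(x_1)\ge0.70586$. Therefore
\[
B_\pm\le2\gamma-1.41172-1+10^{-5}<-0.3352 .
\]

Next let $d=X-2>0.235$. Up to an error below $10^{-8}$,
\[
E_\pm=\tfrac8{17}\,g(d)\big(1-\gamma\cos30\e d\big).
\]
The last factor is the difference of $\gamma(1-\cos30\e d)$ and $\gamma-1$, and both of these lie in $[0,1.17d^2]$. The function $d^2g(d)$ has maximum $1/(15e)$, and it decreases for $d\ge15^{-1/2}$. Hence $|E_\pm|\le0.014$ for $k_0=5$. For $k_0\ge6$ we have $d>0.448$, and $|E_\pm|\le0.006$.

Finally, let $a=\kappa^{-1}g*|\cdot|$. This is an even entire function with $a(0)=1/(15\kappa)$ and $a''=2g/\kappa$. Since $(X-|y|)_+=X-|y|+(|y|-X)_+$, we have
\[
r(i\e)\le X-a(i\e)+10^{-9},\qquad r(x_1)\ge X-a(x_1).
\]
Moreover
\[
a(i\e)\ge a(0)-\gamma\e^2/\kappa>0.13999,\qquad a(x_1)\le1+10^{-7}.
\]
Together with \eqref{rX}, this gives $r(i\e)-r(x_1)+r(X)\le0.933$.

Write $e_0=0.014$ for $k_0=5$ and $e_0=0.006$ otherwise. We have shown that
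\[
D_+\le-0.335+e_0+p_+(Y)+0.933\lambda,\qquad D_-\le-0.335+e_0-s\,p_-(Y).
\]
These are the entries of the table. In every row they give $D_++\theta D_-\le-0.009$.
\end{proof}

\subsection{The classification}

The three lemmas give the contradiction described in the outline. Hence all the $n_k$ vanish, and we have proved the following.

\begin{theorem}\label{main}
Every superconformal net with central charge $3/2<c\le1.53$ is the super-Virasoro net $\SVir_c$. Consequently, the superconformal nets with $c\le1.53$ and $c\neq3/2$ are exactly the following:
\begin{enumerate}
\item the nets with $c<3/2$ classified in \cite{CKL}, namely the super-Virasoro nets of the discrete series, the index $2$ extensions listed there, and six exceptional nets;
\item the nets $\SVir_c$ with $3/2<c\le1.53$.
\end{enumerate}
\end{theorem}

\appendix
\section{Traces of completely positive operators}\label{cp}

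Let $M$ be a von Neumann algebra on $\H$ with a cyclic and separating vector $\Omega$ and modular objects $J,\Delta$. Let $P_n\subset\H\otimes M_n(\mathbb C)$ be the natural cone of $M\otimes M_n(\mathbb C)$. It is self-dual, and it is the closure of the set of matrices $[\Delta^{1/4}x_{ik}\Omega]$ with $[x_{ik}]\ge0$, see \cite[Ch.\ IX]{Ta}.

A bounded operator $\Phi$ on $\H$ is \emph{completely positive} if $\Phi\otimes1$ preserves $P_n$ for all $n$. Such operators are closed under products and adjoints. They include $xJxJ$ for $x\in M$.

\begin{lemma}\label{trace}
If $\Phi$ and $\Psi$ are completely positive Hilbert-Schmidt operators, then $\Tr(\Phi^*\Psi)\ge0$.
\end{lemma}
\begin{proof}
Identify the Hilbert-Schmidt operators with $\H\otimes\overline\H$, the standard form of $M\otimes\overline M$. By the Kaplansky density theorem, its natural cone is the closure of the set of vectors $zJzJ(\Omega\otimes\overline\Omega)$ with $z=\sum_{i=1}^nx_i\otimes\overline{y_i}$. The scalar product of such a vector with $\Phi$ is
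\[
\sum_{i,k}\big(x_iJx_kJ\Omega,\ \Phi\,y_iJy_kJ\Omega\big).
\]
This is nonnegative, because $[x_iJx_kJ\Omega]$ and $[y_iJy_kJ\Omega]$ lie in $P_n$. By self-duality $\Phi$ belongs to the natural cone. The same holds for $\Psi$, so their scalar product is nonnegative.
\end{proof}

\section{Outlook}

The statement one would like is that $\SVir_c$ has no proper extension for $3/2<c<17/10$. By Theorem \ref{low} this range would be optimal, and a counterexample would have its first new field in weight at least $5/2$. We leave the interval $1.53<c<17/10$ open.

The number $1.53$ reflects our test functions, for which weight $3$ is the tightest case. We have used the integrality of only one multiplicity, whereas Proposition \ref{sum} holds for every $c>3/2$ and constrains all of them. It seems natural to combine these further constraints with the operator product expansion of the first new field.

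\end{document}
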